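\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\REF}{\textnormal{REF}}
\newcommand{\SAT}{\textnormal{SAT}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}

\title{Optimal Resolution Bounds for Refutation Statements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an unsatisfiable CNF with $r$ clauses in $n$ variables. Garl\'{\i}k proved that the statement `$F$ has a resolution refutation of $s$ levels of $t$ clauses' requires resolution refutations of length $2^{t^{\delta}}$, for a small $\delta>0$, when $n<s\le t$ and $t\ge r^{3+\epsilon}$. We find the optimal form of this bound. (1) The length is $2^{\Omega(t/\log r)}$ for all $s>n$ and $t\ge r\log^3 r$, and it is $2^{\Omega(t/(\log r\log t))}$ with no assumption on $t$. (2) With $O(\log r)$ additional levels and $t\ge 5r^2$, it is $2^{\Omega(t)}$. (3) The exponents $t/\log r$ and $t$ are attained, up to constant factors, by explicit formulas that satisfy Garl\'{\i}k's hypotheses.
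\end{abstract}

\section{Introduction}

A lower bound on the length of refutations of a CNF $F$ says that another CNF is unsatisfiable, namely the \emph{refutation statement}, which describes a short refutation of $F$. Pudl\'ak \cite{Pudlak2003} showed that Resolution refutes its own refutation statements efficiently when $F$ is satisfiable. Atserias and M\"uller \cite{AM} proved that automating Resolution is NP-hard by supplying a lower bound for unsatisfiable $F$. Their bound is for a relativized statement, in which extra variables can switch off lines of the described refutation, and they asked about the plain statement.

Garl\'{\i}k \cite{Garlik2019} answered the question using the formula $\REF^F_{s,t}$, which describes, in unary, a refutation arranged in $s$ levels of $t$ clauses. He proved that for every $\epsilon>0$ there is $\delta>0$ such that $\REF^F_{s,t}$ requires length $2^{t^\delta}$ whenever $F$ is unsatisfiable with $r$ clauses in $n$ variables, $t$ is large, and
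\begin{equation}\label{eq:garlik}
t\ge s\ge n+1,\qquad r\ge n\ge 2,\qquad t\ge r^{3+\epsilon}.
\end{equation}
The parameters of that proof force $\delta<2/15$.

Variants of refutation statements have since been studied in stronger proof systems \cite{Garlik2020,dRGNPRS,ARKR}, in the proof analysis problem \cite{AARK,ARKR}, and in relation to the weak pigeonhole principle \cite{dRGNPRS,WPHP26}. To our knowledge, the resolution length of $\REF^F_{s,t}$ itself has not been determined. The natural guess is $2^{\Omega(t)}$. We show that the guess is false under \eqref{eq:garlik}, where it is off by a factor $\Theta(\log t)$ in the exponent, and that it becomes true when logarithmically many levels are added.

\subsection{Results in This Paper}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is $\gamma>0$ with the following property. Let $n,r,t\ge2$ and $s\ge n+1$, and let $F$ be an unsatisfiable CNF with $r$ clauses in $n$ variables. Then every resolution refutation of $\REF^F_{s,t}$ has length at least
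\begin{enumerate}[(i)]
\item $2^{\gamma t/\log r}$, if $t\ge r\log^3r$;
\item $2^{\gamma t/(\log r\log t)}$, in all cases.
\end{enumerate}
\end{theorem}

The proof also handles $s\le n$, as long as $F$ has some refutation with $s$ levels, however long (Theorem~\ref{thm:general}). If it has none, then $\REF^F_{s,t}$ has refutations of length polynomial in $t$ for fixed $F$ and $s$ (Proposition~\ref{prop:notemplate}). A few spare levels remove the logarithm.

\begin{theorem}\label{thm:extra}
There is $\gamma>0$ such that if $F$ is an unsatisfiable CNF with $r\ge2$ clauses in $n\ge2$ variables, $s\ge n+2\log r+2$ and $t\ge5r^2$, then every resolution refutation of $\REF^F_{s,t}$ has length at least $2^{\gamma t}$.
\end{theorem}

Theorems \ref{thm:main}(i) and \ref{thm:extra} are both optimal, and the same formulas show it.

\begin{theorem}\label{thm:upper}
For every integer $d\ge1$ and infinitely many $n$ there is an unsatisfiable CNF $F$ in $n$ variables with $r\ge n$ clauses, where $2\log r+2\le n/2$, such that for all $t$ with $r\le t\le r^d$:
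\begin{enumerate}[(i)]
\item $\REF^F_{n+1,t}$ has a resolution refutation of length $2^{O(t/\log r)}$;
\item $\REF^F_{s,t}$ has a resolution refutation of length $2^{O(t)}$ whenever $n+1\le s\le 3n/2$.
\end{enumerate}
The implied constants depend only on $d$.
\end{theorem}

So the best function of $t$ that can replace $2^{t^\delta}$ in Garl\'{\i}k's theorem is $2^{\Theta(t/\log t)}$. For $t<r\log^3r$, which lies outside \eqref{eq:garlik}, we do not know whether the factor $\log t$ in Theorem~\ref{thm:main}(ii) is needed.

We also strengthen two applications from \cite{Garlik2019}. The reflection principle for Resolution requires length $2^{\Omega(n)}$ already for $t\ge n\log^2n$ (Theorem~\ref{thm:refl}). The plain statement of Atserias and M\"uller with $\tilde s\ge30nr^2$ lines requires length $2^{\Omega(\tilde s/n)}$ (Theorem~\ref{thm:AM}), which is the bound they obtained after relativization.

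Like the proof in \cite{Garlik2019}, our lower bounds combine a random restriction with an adversary. The notion of an important cell adapts the important indices of \cite{Pudlak2000,Garlik2019}, and the adversary answers from a huge genuine refutation, as in \cite{AM}. The main difficulty comes from the unary encoding. A single line can forbid a given clause of $F$ on most of the first level, and a restriction that treats the $r$ clauses evenly lets such a line survive with probability $e^{-O(t/r)}$. Our adversary therefore reserves places for endangered clauses of $F$ as it goes. It decides when to do so by geometrically distributed thresholds, taken from Razborov's pigeon filter lemma \cite{Razborov}; see \cite{KPS} for a recent adversary version of Razborov's method. The new ingredient is the choice of places, which Lemma~\ref{lem:tame} keeps random-looking through any number of insertions and deletions. The upper bound in Theorem~\ref{thm:upper}(i) develops the idea of Buss and Pitassi \cite{BP} of shrinking a set of candidate pigeons while scanning the holes.

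\subsection{Outline of the Paper}

Sections \ref{sec:prelim} and \ref{sec:ref} fix the notation and define $\REF^F_{s,t}$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:extra} in Section~\ref{sec:extra}. Section~\ref{sec:refl} treats the reflection principle, and Section~\ref{sec:upper} contains the upper bounds. The formula of Atserias and M\"uller is dealt with in Appendix~\ref{sec:AM}.

\section{Preliminaries}\label{sec:prelim}

We write $[s]=\{1,\dots,s\}$, $x^1=x$ and $x^0=\neg x$, and $\log$ is to base 2. Clauses are sets of literals. A \emph{resolution refutation} of a CNF is a sequence of clauses, ending with the empty one, in which each clause $E$ either contains a clause of the CNF, or contains $(E_1\setminus\{x\})\cup(E_0\setminus\{\neg x\})$ for earlier clauses $E_1\ni x$ and $E_0\ni\neg x$. In the second case $E_0,E_1$ are the \emph{premises} and $x$ is the \emph{pivot}. The \emph{length} is the number of clauses. A partial assignment \emph{satisfies} a clause if it makes one of its literals true, and otherwise it \emph{avoids} the clause. It \emph{falsifies} the clause if it makes all its literals false.

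For upper bounds we use the game of \cite{Pudlak2000}. Prover keeps a partial assignment, the \emph{record}, which is initially empty. A move either asks for the value of a variable and records the answer, or erases part of the record. Prover wins when the record falsifies a clause of the CNF. A strategy that always wins in boundedly many moves becomes a tree-like refutation when each record is replaced by the largest clause it falsifies. After repetitions are deleted, the length is at most the number of distinct records.

\section{Refutations of $s$ Levels of $t$ Clauses}\label{sec:ref}

Let $n,r,s,t\ge2$, and let $F$ have clauses $C_1,\dots,C_r$ in variables $x_1,\dots,x_n$. We recall the formula $\REF^F_{s,t}$ of \cite{Garlik2019}. A pair $(i,j)\in[s]\times[t]$ is called a \emph{block} on \emph{level} $i$, and $(s,t)$ is the \emph{root}. Block $(i,j)$ has the following variables.
\begin{itemize}
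\item $D(i,j,\ell,b)$, for $\ell\in[n]$ and $b\in\{0,1\}$, says that $x_\ell^b$ is in the \emph{clause} of the block.
\item For $i=1$ and $m\in[r]$, $I(j,m)$ says that this clause contains $C_m$. For $i\ge2$ and $\ell\in[n]$, $V(i,j,\ell)$ says that its pivot is $x_\ell$. We call $m$, respectively $\ell$, the \emph{tag} of the block.
\item For $i\ge2$ and $j'\in[t]$, $L(i,j,j')$ and $R(i,j,j')$ say that $(i-1,j')$ is the left, respectively right, premise. These two groups of variables are the \emph{pointers}.
\end{itemize}
Write $P_1=L$ and $P_0=R$. The clauses of $\REF^F_{s,t}$, which we call \emph{axioms}, are
\begin{align*}
&\neg I(j,m)\lor D(1,j,\ell,b) && \text{for } x_\ell^b\in C_m,\\
&\neg D(i,j,\ell,0)\lor\neg D(i,j,\ell,1),\\
&\neg P_a(i,j,j')\lor\neg V(i,j,\ell)\lor D(i-1,j',\ell,a),\\
&\neg P_a(i,j,j')\lor\neg V(i,j,\ell)\lor\neg D(i-1,j',\ell',b)\lor D(i,j,\ell',b) && \text{for }(\ell',b)\ne(\ell,a),\\
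&\neg D(s,t,\ell,b),
\end{align*}
together with, for each of the groups $I(j,\cdot)$, $V(i,j,\cdot)$, $L(i,j,\cdot)$, $R(i,j,\cdot)$, the disjunction of the group and the clauses $\neg y\lor\neg y'$ for distinct $y,y'$ in it. An axiom is \emph{about} the block to which its first variable belongs. To \emph{set} the clause, the tag or a pointer of a block means to assign the whole corresponding group of variables.

\begin{definition}
A \emph{template} for $F$ with $s$ levels is a satisfying assignment of $\REF^F_{s,t'}$ for some $t'$. Its blocks are called \emph{nodes}. A \emph{colour} of the template is a pair $(i,\tau)$ such that some, but not all, nodes on level $i$ have the tag $\tau$.
\end{definition}

A formula that has a template is unsatisfiable. Conversely, an unsatisfiable $F$ has the following \emph{standard template} for every $s\ge n+1$. Level $s$ holds the empty clause. Level $i<s$ holds all clauses that consist of one literal of each of $x_{\min(i,n)},\dots,x_n$. A node on level $i\ge2$ has the tag $\ell=\min(i-1,n)$, and its premises arise by deleting any literal of $x_\ell$ and then adding $x_\ell$ or $\neg x_\ell$. Each clause on level 1 contains some $C_m$, which supplies its tag. Levels are padded by repeating nodes. This template has at most $r$ colours.

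\begin{lemma}\label{lem:trivial}
If $F$ is unsatisfiable, every refutation of $\REF^F_{s,t}$ is longer than $\max(n,r)$.
\end{lemma}

\begin{proof}
Without the axioms $\bigvee_m I(j,m)$ the formula is satisfiable. Indeed, make all $I$-variables false, fill each level below $s$ with the unit clauses $x_1$ and $\neg x_1$, fill level $s$ with empty clauses, and always resolve these two units. It is also satisfiable without the axioms $\bigvee_\ell V(i,j,\ell)$, by making all $V$-variables false. Hence, in any refutation, the empty clause has an ancestor with at least $\max(n,r)$ literals. At most one literal is lost from a premise to a conclusion.
\end{proof}

\section{A Lower Bound for Refutation Statements}\label{sec:main}

We prove Theorem~\ref{thm:main} in the following more general form.

\begin{theorem}\label{thm:general}
There is $\gamma>0$ with the following property. Let $n,r,s,t\ge2$, and let $F$ be a CNF with $r$ clauses in $n$ variables that has a template with $s$ levels. Put $N=r$ if $s\ge n+1$, and $N=r+n^2$ otherwise. Then every resolution refutation of $\REF^F_{s,t}$ has length at least
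\begin{enumerate}[(i)]
\item $2^{\gamma t/\log N}$, if $t\ge N\log^3N$;
\item $2^{\gamma t/(\log N\log t)}$, in all cases.
\end{enumerate}
\end{theorem}

Fix a template with $s$ levels, the standard one if $s\ge n+1$. It has at most $N$ colours. Suppose that $\Pi$ is a refutation whose length $S$ violates (i) or (ii), with $\gamma$ a sufficiently small constant. Let $T$ be the largest multiple of 8 with $2T<t$, and put
\begin{gather*}
G=\lceil\log N\rceil,\qquad \Delta=\Big\lfloor\frac{T}{10(G+1)}\Big\rfloor,\qquad w=\Big\lfloor\frac{\Delta}{50}\Big\rfloor,\qquad k=\Big\lceil\frac{8T\ln T}{\Delta}\Big\rceil,\\
u=\Big\lfloor\frac{T}{120k}\Big\rfloor,\qquad W=12u,\qquad g=\frac{k\Delta}{T}.
\end{gather*}
Since $S\ge2$, a small $\gamma$ makes both $t$ and $t/(\log N\log t)$ as large as we wish (in case (i), note that $N\le t$). Thus $\Delta$, $w$ and $ug$ are $\Theta(t/\log N)$, and $u=\Theta(t/(\log N\log t))$. In case (i) we also have $u\ge N$. This is clear if $N\le\sqrt t$, and otherwise $\log t<2\log N$ gives $u=\Omega(N\log N)$. So, for small $\gamma$,
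\begin{equation}\label{eq:small}
S<e^{w/600},\qquad S^6<e^{ug/4},\qquad\text{and either } u\ge N\text{ or }S<e^{u/4}.
\end{equation}
The definitions also give
\begin{equation}\label{eq:par}
Wk\le T/10,\qquad W^2\le e^{g/4},\qquad ug\le\Delta/120,\qquad 12w\le\Delta/4\le T/10 .
\end{equation}

We start with the restriction. Pair up the first $2T$ blocks of each level into $T$ \emph{cells} $c=\{c^0,c^1\}$. The root is in no cell. To give a cell a tag is to set the tags of both its blocks to that value. To \emph{link} a cell (or the root) to a pair $(c_1,c_0)$ of cells on the level below is to set the left pointer of each of its blocks to $c_1^1$ and the right pointer to $c_0^0$.

\begin{definition}
Let $E$ be a clause. A cell $c$ \emph{excludes} a cell $c'$ on the level below if linking $c$ to $(c',c')$ satisfies $E$. A cell is \emph{important} in $E$ if one of its $D$-variables occurs in $E$, or it excludes at least $T/10$ cells, or it is excluded by at least $T/10$ cells.
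\end{definition}

If $c$ excludes neither $c_1$ nor $c_0$, then linking $c$ to $(c_1,c_0)$ avoids $E$.

\begin{definition}\label{def:rho}
The random restriction $\rho$ is obtained as follows. There are $T$ \emph{columns}. For each $(\ell,b)\in\{1,2\}\times\{0,1\}$, $T/8$ columns have \emph{type} $(\ell,b)$, and the other $T/2$ have no type. On each level independently, place the cells in the columns by a uniformly random bijection. Cells in typed columns are \emph{dead}, and the others are \emph{live}.

For a dead cell $c$ of type $(\ell,b)$, set the clause of $c^a$ to $x_\ell^a\lor\bigvee_{\ell'\ne\ell}x_{\ell'}^b$. If $c$ is above level 1, give it the tag $\ell$ and link it to $(c',c')$, where $c'$ is the cell below it in its column. On level 1, set the tag of each of its blocks to some $m$ such that the block's clause contains $C_m$, which exists because $F$ is unsatisfiable. Finally, each block other than the root that is in no cell copies the values of a dead block on its level.
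\end{definition}

Thus $\rho$ assigns exactly the variables outside the root and the live cells, and it satisfies all axioms about the blocks that it assigns.

\begin{lemma}\label{lem:rho}
For any integer $w$ with $1\le w\le T/20$ and $S<e^{w/600}$, there is an outcome of $\rho$ such that every clause of $\Pi$ avoided by $\rho$ has at most $w$ important cells.
\end{lemma}

\begin{proof}
Let $E$ have more than $w$ important cells. We make $\lceil w/2\rceil$ trials, each exposing the columns of at most two cells. Before each trial fewer than $w$ cells are exposed, so we can pick an unexposed important cell $c$ and expose it. For any given type, the probability that $c$ lands in a column of that type containing no previously exposed cell is at least $1/8-1/20=3/40$.

If a literal of a $D$-variable of $c$ occurs in $E$, then some type makes it true: take a type whose pivot is not the variable of $F$ concerned, with the appropriate $b$. Otherwise, one of the adjacent levels has $T/10$ cells such that $\rho$ satisfies $E$ if any of them shares a typed column with $c$. If $c$ has landed in a fresh typed column, expose the cell of that level in this column. It is uniform among the unexposed cells of its level, so it is one of those $T/10$ cells with probability at least $1/10-1/20$.

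Each trial therefore satisfies $E$ with conditional probability at least $3/800>1/300$. Hence $\rho$ avoids $E$ with probability at most $e^{-w/600}$, and a union bound finishes the proof.
\end{proof}

Fix such a $\rho$. We next decide when places are to be reserved. For a colour $\kappa=(i,\tau)$ and a clause $E$, let $B_\kappa(E)$ be the set of live cells $c$ on level $i$ such that giving $c$ the tag $\tau$ satisfies $E$. A \emph{guard} is a triple $(\kappa,a,j)$, where $\kappa$ is a colour, $a\in[G]$ is the \emph{rank}, and $j\in[u]$. It is \emph{active} in $E$ if $|B_\kappa(E)|\ge a\Delta$, and \emph{overrun} in $E$ if $|B_\kappa(E)|\ge(a+1)\Delta$. The next lemma is a version of the filter lemma of \cite{Razborov}.

\begin{lemma}\label{lem:filter}
There is a set $\cG$ of guards, containing all guards of rank $G$, such that for every $E\in\Pi$, if fewer than $u$ members of $\cG$ are overrun in $E$, then at most $W$ are active in $E$.
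\end{lemma}

\begin{proof}
Give a guard of rank $a$ the weight $2^{a-G}$. For a clause $E$, let $\alpha$ and $\omega$ be the total weights of the active and of the overrun guards. The guards of rank 1 weigh at most $2u$ together. For $a\ge2$, the guard $(\kappa,a,j)$ is active exactly when $(\kappa,a-1,j)$ is overrun. Hence $\alpha\le2\omega+2u$.

If $u\ge N$, then $u2^{a-G}\ge1$ for all $a\in[G]$. Put in $\cG$ exactly $\lceil u2^{a-G}\rceil$ guards of each colour and each rank $a$. At least $\omega$ members are overrun and at most $2\alpha\le4\omega+4u$ are active, which gives the claim.

Otherwise $S<e^{u/4}$. Put each guard in $\cG$ independently, with probability equal to its weight, and apply the Chernoff bounds. If $\omega\ge2u$, then fewer than $u$ members are overrun with probability at most $e^{-u/4}$. If $\omega<2u$, then $\alpha\le6u$, and more than $12u$ members are active with probability at most $e^{-2u}$. Now take a union bound over $\Pi$.
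\end{proof}

Fix such a $\cG$. The places for an active guard will be drawn from a distribution that depends on the history, and they will be released when the guard stops being active. The following device controls this process.

Let $\cT$ be a finite nonempty set, let $h\le W$, and let $f_1,\dots,f_h\colon\cT\to[0,\infty)$. For $J\subseteq[h]$ put $\mu(J)=\sum_{z\in\cT}\prod_{j\in J}f_j(z)$. Call the sequence $f_1,\dots,f_h$ \emph{tame} if
\[
\sum_{|J|=i,\ \max J=j}\mu(J)\le|\cT|\,W^{2i-1}\qquad\text{for all } i\in[W],\ j\in[h].
\]

\begin{lemma}\label{lem:tame}
Let $f_1,\dots,f_h$ be tame.
\begin{enumerate}[(a)]
\item Every subsequence is tame.
\item $\sum_{|J|=i}\mu(J)\le|\cT|\,W^{2i}$ for every $i\ge0$.
\item If $h<W$ and $f$ is a random nonnegative function with $\mathbb E f(z)\le1$ for all $z\in\cT$, then $f_1,\dots,f_h,f$ is tame for some outcome of $f$.
\end{enumerate}
\end{lemma}

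\begin{proof}
Passing to a subsequence only removes nonnegative terms, which gives (a). Part (b) is trivial for $i=0$, and otherwise follows by summing over $j$. For (c), let $f_{h+1}=f$, and let $Z_i$ be the sum of $\mu(J)$ over all $J$ with $|J|=i$ and $\max J=h+1$. By (b), $\mathbb EZ_i\le|\cT|W^{2i-2}$. So some outcome has $\sum_{i\in[W]}Z_i/(|\cT|W^{2i-2})\le W$, and then each summand is at most $W$.
\end{proof}

For every colour $\kappa$ and all $E,E^*\in\Pi$ with $|B_\kappa(E^*)\setminus B_\kappa(E)|\ge\Delta$, fix a $\Delta$-element subset of this difference and call it a \emph{window}. Let $\cT$ consist of the clauses of $\Pi$ and the windows. Lemma~\ref{lem:trivial} gives $N\le S^3$, so by \eqref{eq:small},
\begin{equation}\label{eq:tests}
|\cT|\le S+S^2N\le S^6<e^{ug/4}.
\end{equation}
For a guard $q$ of colour $\kappa$ and a set $Y$ of cells, define $f_{q,Y}$ on clauses $E^*$ and windows $Q$ by
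\[
f_{q,Y}(E^*)=\begin{cases}e^{g/2}&\text{if $q$ is overrun in $E^*$ and }Y\cap B_\kappa(E^*)=\emptyset,\\0&\text{otherwise,}\end{cases}
\qquad
f_{q,Y}(Q)=e^{-g}\,2^{|Y\cap Q|}.
\]

\begin{definition}\label{def:position}
An \emph{embedding} consists of a set $X$ of live cells, a labelling of some live cells by nodes of the template on the same level, and a link from the root and from every cell of $X$ above level 1. The root is labelled by the root of the template. We require that the labelled cells are exactly the members of $X$ and the targets of the links. We also require that if a cell or the root has the label $\nu$ and is linked to $(c_1,c_0)$, then $c_1$ and $c_0$ are labelled by the left and the right premise of $\nu$.

A \emph{position} is an embedding together with a list $(q_1,Y_1),\dots,(q_h,Y_h)$, $h\le W$, such that:
\begin{itemize}
\item the $q_j$ are distinct members of $\cG$, and the $Y_j$ are pairwise disjoint sets of at most $k$ live cells each;
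\item if $q_j$ has colour $(i,\tau)$, then $Y_j$ lies on level $i$, and the label of any labelled cell in $Y_j$ has the tag $\tau$ (the cells of $Y_j$ are said to be \emph{reserved} for $\tau$);
\item the sequence $f_{q_1,Y_1},\dots,f_{q_h,Y_h}$ is tame.
\end{itemize}
A position determines an assignment that extends $\rho$. This assignment sets the links, gives the root and both blocks of each labelled cell the clause and the tag of the label, and gives each reserved cell its reserved tag. The position \emph{avoids} $E$ if this assignment does.
\end{definition}

We will always have $|X|\le2w+1$, so at most $3|X|+2\le12w\le\Delta/4$ cells are labelled. At most $Wk\le T/10$ cells are reserved. The assignment gives values to all variables of the root and of the cells of $X$, and it satisfies all axioms about their blocks.

\begin{lemma}\label{lem:position}
The following hold for every position.
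\begin{enumerate}[(a)]
\item If it avoids $E\in\Pi$, then fewer than $u$ of its guards are overrun in $E$.
\item Every window contains at most $\Delta/4$ reserved cells.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:tame}(b), \eqref{eq:par} and \eqref{eq:tests}. In (a), each $Y_j$ is disjoint from $B_\kappa(E)$, where $\kappa$ is the colour of $q_j$. So $u$ overrun guards would give $e^{ug/2}\le|\cT|W^{2u}<e^{ug/2}$. In (b), suppose that a window has $y$ reserved cells. Since the $Y_j$ are disjoint, $e^{-gh}2^y\le|\cT|W^{2h}$. Hence $2^y\le e^{ug/4+5gW/4}\le e^{16ug}$, and $y\le24ug\le\Delta/4$.
\end{proof}

\begin{definition}
A position is \emph{admissible} for $E\in\Pi$ if
\begin{enumerate}[label=(A\arabic*)]
\item it avoids $E$;
\item $X$ is the set of live cells important in $E$;
\item its guards are exactly the members of $\cG$ active in $E$;
\item every live cell can be given the tag of some node on its level without satisfying $E$.
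\end{enumerate}
\end{definition}

In this situation $|X|\le w$, by Lemma~\ref{lem:rho}. The empty clause has an admissible position: take $X=\emptyset$ and no guards, and link the root to two live cells labelled by its premises.

\begin{lemma}\label{lem:extend}
Start with a position admissible for $E$. Then any $w+1$ live cells, presented one at a time, can be added to $X$ by extending the embedding, so that the position keeps its list of guards and still avoids $E$.
\end{lemma}

\begin{proof}
Every colour has $|B_\kappa(E)|<(G+1)\Delta\le T/10$. Otherwise its $u$ guards of rank $G$ would be overrun, contradicting (A3) and Lemma~\ref{lem:position}(a). On a level where all nodes have the same tag, (A4) says that every live cell can take this tag. So for every node $\nu$, all but at most $T/10$ live cells on its level can take the tag of $\nu$ without satisfying $E$.

Let $c\notin X$ be the next cell. By (A2), the live cells outside $X$ are not important, so their $D$-variables do not occur in $E$. If $c$ has no label, label it by a node with its reserved tag if it is reserved, and by a node given by (A4) otherwise. If $c$ is on level 1 we are done.

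Otherwise, for each of the two premises $\nu$ of the label in turn, choose a live cell on the level below that is not labelled, is not reserved, is not excluded by $c$, and can take the tag of $\nu$. Each of these four conditions rules out at most $T/10$ of the $T/2$ live cells, so a choice exists. Label the chosen cell by $\nu$. Finally, link $c$ to the two chosen cells. No literal of $E$ has become true.
\end{proof}

\begin{lemma}\label{lem:axiom}
If $E$ has an admissible position, then $E$ contains no axiom.
\end{lemma}

\begin{proof}
Consider an axiom. If it is about a block in a live cell, add that cell to $X$ by Lemma~\ref{lem:extend}. The position now satisfies the axiom and avoids $E$.
\end{proof}

\begin{lemma}\label{lem:step}
If $E$ has an admissible position and is derived from two premises, then one of the premises has an admissible position.
\end{lemma}

\begin{proof}
If the pivot belongs to a live cell $c$, add $c$ to $X$ by Lemma~\ref{lem:extend}. The pivot now has a value. Let $E'$ be the premise whose pivot literal is false. All other literals of $E'$ are in $E$, so the position avoids $E'$, and $E'$ has at most $w$ important cells. For the same reason,
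\begin{equation}\label{eq:slow}
|B_\kappa(E')|\le|B_\kappa(E)|+1\qquad\text{for every colour }\kappa .
\end{equation}
Condition (A4) holds for $E'$: for $c$ use its present tag, and for the other cells use (A4) for $E$.

Add the live cells important in $E'$ to $X$, again by Lemma~\ref{lem:extend}. Then remove all other cells from $X$, together with the links and labels that are no longer required, and delete the guards that are not active in $E'$. By Lemma~\ref{lem:tame}(a) the result is a position, and it satisfies (A1), (A2) and (A4) for $E'$.

By \eqref{eq:slow}, every member of $\cG$ overrun in $E'$ was active in $E$, so it is still on the list. By Lemma~\ref{lem:position}(a) there are fewer than $u$ of these. Lemma~\ref{lem:filter} shows that at most $W$ members of $\cG$ are active in $E'$. So the list has room for the missing ones, and we append them one at a time.

Let $q=(\kappa,a,j)$ be missing. It was not active in $E$, so $|B_\kappa(E')|\le a\Delta$ by \eqref{eq:slow}. Call a cell on the level of $\kappa$ \emph{free} if it is live, unlabelled, unreserved and outside $B_\kappa(E')$. Draw $k$ of the $T$ cells on this level, uniformly and independently, and let $Y$ be the set of free cells drawn. Reserving $Y$ does not satisfy $E'$. By Lemma~\ref{lem:tame}(c), it remains to check that $\mathbb Ef_{q,Y}(z)\le1$ for all $z\in\cT$.

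For a window $Q$ we have $\mathbb E\,2^{|Y\cap Q|}\le(1+\Delta/T)^k\le e^g$. Now let $E^*\in\Pi$ be a clause in which $q$ is overrun. Then $B_\kappa(E^*)\setminus B_\kappa(E')$ has at least $\Delta$ elements, so it contains a window. At most $\Delta/4$ cells of this window are labelled, and at most $\Delta/4$ are reserved, by Lemma~\ref{lem:position}(b). Thus $B_\kappa(E^*)$ has at least $\Delta/2$ free cells, and $Y$ misses it with probability at most $(1-\Delta/(2T))^k\le e^{-g/2}$.
\end{proof}

Consider the first clause of $\Pi$ that has an admissible position. By Lemmas \ref{lem:axiom} and \ref{lem:step}, it neither contains an axiom nor is derived from earlier clauses. This contradiction proves Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main}.

\begin{remark}
The two cases of the theorem differ only in Lemma~\ref{lem:filter}. To pay for the factor $W^2$ in Lemma~\ref{lem:tame}, each guard needs $g=\Omega(\log t)$, which leaves room for only $O(t/(\log N\log t))$ guards at a time. If there are more colours than that, $\cG$ has to be a sample, and the union bound for the sample is what costs the factor $\log t$.
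\end{remark}

\section{A Lower Bound with Additional Levels}\label{sec:extra}

In this section we prove Theorem~\ref{thm:extra}. All tags will be fixed in advance, so no guards are needed. Instead, the lowest levels carry clauses from fixed places on level 1 to wherever they are required.

Put $h=\lceil2\log r\rceil+2$, so that $s\ge n+h$. We may assume that $t$ is large. With $T$ as before, we then have $T\ge2r^2$. Let $w=\lfloor T/200\rfloor$, suppose that $\Pi$ is a refutation of length $S<e^{w/600}$, and fix $\rho$ as in Lemma~\ref{lem:rho}. We derive a contradiction.

For each clause $C$ consisting of one literal of each of $x_2,\dots,x_n$, choose clauses $C_m\subseteq C\lor x_1$ and $C_{m'}\subseteq C\lor\neg x_1$ of $F$. Call $(C_m\cup C_{m'})\setminus\{x_1,\neg x_1\}$ the \emph{core} of $C$. It is a subclause of $C$, and there are at most $r^2$ cores. To \emph{load} a cell $c$ with a core $K$ is to set the clause of $c^a$ to $K\lor x_1^a$, for $a=0,1$.

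We extend $\rho$ once and for all. Load the live cells on level 1 so that every core is used at least $\lfloor T/(2r^2)\rfloor\ge T/(4r^2)$ times, and set the tags of their blocks to suitable clauses of $F$. Give the tag 1 to the live cells on levels $2,\dots,h$. Identify the levels $h+1,\dots,s$ with the levels $2,\dots,s-h+1$ of the standard template with $s-h+1$ levels, and give their live cells the corresponding tags. In particular, level $h+1$ gets the tag 1, and its nodes are the clauses $C$ above.

\begin{definition}
A \emph{state} consists of a set $X$ of live cells, a set $U$ of loaded live cells on levels $1,\dots,h$, and labels and links subject to the following conditions.
\begin{enumerate}[label=(B\arabic*)]
\item Above level $h$, the labels and links are as in an embedding, with one exception. A cell of $X$ on level $h+1$, labelled by a clause $C$, is linked to $(c',c')$ for some $c'\in U$ loaded with the core of $C$.
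\item $U$ contains all live cells on level 1 and all cells of $X$ on levels up to $h$. Each $c\in U$ above level 1 is linked to $(c',c')$ for some $c'\in U$ with the same core. We say that $c$ \emph{rests on} $c'$.
\item On every cell of $X$ below level $h$ rest at least two cells of $U$.
\item $U$ has at most $2|X|$ cells on each of the levels $2,\dots,h$.
\end{enumerate}
A state is \emph{admissible} for $E\in\Pi$ if the assignment it determines, including the extended $\rho$, avoids $E$, and $X$ is the set of live cells important in $E$.
\end{definition}

As before, this assignment gives values to all variables of the root and of the cells of $X$, and it satisfies all axioms about their blocks.

\begin{lemma}\label{lem:extend2}
Start with a state admissible for $E$. Then any $w+1$ live cells, presented one at a time, can be added to $X$ by extending the state, so that it still avoids $E$.
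\end{lemma}

\begin{proof}
Throughout, $U$ has at most $2(2w+1)\le T/10$ cells on each level above the first, and the live cells outside $X$ are not important.

We use the following \emph{lifting} step. Suppose that $c'\in U$ is below level $h$ and is not important. Choose a live cell on the next level up that is outside $U$, does not exclude $c'$, and lies outside any prescribed set of at most $T/10$ cells. Link it to $(c',c')$, load it with the core of $c'$, and put it in $U$. The new cell is not important, and the state still avoids $E$.

Let $c\notin X$ be the next cell to be added. Suppose first that it is on a level up to $h$. If $c\notin U$, link it to $(c',c')$ for a live cell $c'$ that it does not exclude, and repeat with $c'$ until a cell of $U$ is reached. This happens on level 1 at the latest. Load the cells passed on the way with the core of the cell reached, and put them in $U$. If $c$ is below level $h$, also apply the lifting step to $c$ twice, to obtain (B3).

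If $c$ is above level $h$, give it an arbitrary label unless it has one. If it is above level $h+1$, choose and label its two targets as in Lemma~\ref{lem:extend}.

It remains to link a cell $c$ on level $h+1$. Let $K$ be the core of its label. We claim that some cell of $U$ below level $h$ is loaded with $K$ and is not important. Otherwise all such cells are in $X$, and by (B3) their number at least doubles from each level to the next. Level $h-1$ then has at least $2^{h-2}\,T/(4r^2)\ge T/4>w$ important cells, contradicting Lemma~\ref{lem:rho}. Starting from the cell given by the claim, lift repeatedly up to level $h$, and in the last step stay outside the cells excluded by $c$. Link $c$ to $(c',c')$, where $c'$ is the cell obtained.

In every case at most two cells per level have joined $U$, so (B4) is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
The empty clause has an admissible state, with $X=\emptyset$. Let $E$ be the first clause of $\Pi$ that has one. By the argument of Lemma~\ref{lem:axiom}, $E$ contains no axiom, so it has two premises. Use Lemma~\ref{lem:extend2} to give the pivot a value, and let $E'$ be the premise whose pivot literal is false. The state avoids $E'$, so $E'$ has at most $w$ important cells. Add the live ones to $X$.

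Now remove all other cells from $X$, with the labels and links above level $h$ that are no longer required. In $U$ keep the cells on level 1 and, for each remaining $c\in X$ on a level up to $h+1$, the cells of $U$ on the chain of links from $c$ down to level 1. If $c$ is below level $h$, keep also two cells resting on it. Discard the other cells of $U$, with their loads and links. The result satisfies (B1)--(B4) and is admissible for $E'$, contrary to the choice of $E$.
\end{proof}

\section{The Reflection Principle}\label{sec:refl}

The formula $\SAT^{n,r}\land\REF^{n,r}_{s,t}$ of \cite[Section~5]{Garlik2019} has variables that describe a list of $r$ clauses in $n$ variables. It says that this list is satisfiable and has a refutation of $s$ levels of $t$ clauses. Garl\'{\i}k obtained a lower bound $2^{n^\delta}$ for $r^4\le t\le n^{O(1)}$. We use the following fact from his proof: for every list $F$ of $r$ clauses in $n$ variables, a refutation of $\SAT^{n,r}\land\REF^{n,r}_{s,t}$ yields a refutation, of no greater length, either of $F$ or of $\REF^F_{s,t}$.

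\begin{theorem}\label{thm:refl}
If $r\ge n$, $s\ge n+1$ and $t\ge n\log^2n$, then every resolution refutation of $\SAT^{n,r}\land\REF^{n,r}_{s,t}$ has length $2^{\Omega(n)}$.
\end{theorem}

\begin{proof}
By \cite{CS}, for all large $n$ there is an unsatisfiable CNF $F_0$ with at most $n$ clauses, in variables among $x_1,\dots,x_n$, that requires length $2^{\Omega(n)}$. Repeat clauses of $F_0$ to get a list $F$ of $r$ clauses. Making $I(j,m)$ false for the repetitions turns $\REF^F_{s,t}$ into $\REF^{F_0}_{s,t}$. By Theorem~\ref{thm:main}(ii), this formula requires length $2^{\gamma t/(\log n\log t)}=2^{\Omega(n)}$.
\end{proof}

\section{The Upper Bounds}\label{sec:upper}

We describe strategies for Prover. The play stops as soon as the record falsifies an axiom, so we may always assume that it does not. To \emph{read} a block, or one group of its variables, is to ask for these variables in a fixed order. A second true variable in a tag or a pointer ends the play. Hence reading one block produces at most $2^{O(n)}(rt)^{O(1)}$ different records.

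We first show that the template in Theorem~\ref{thm:general} is necessary.

\begin{proposition}\label{prop:notemplate}
If $F$ has no template with $s$ levels, then $\REF^F_{s,t}$ has a resolution refutation of length $2^{O(n)}(rst)^{O(1)}$.
\end{proposition}

\begin{proof}
Let $\cD_1$ consist of the non-tautological clauses that contain a clause of $F$, and let $\cD_i$ consist of the non-tautological clauses derivable in one step from two members of $\cD_{i-1}$. By assumption, the empty clause is not in $\cD_s$. Prover reads the root. Having read a block on level $i\ge2$ whose clause is not in $\cD_i$, he reads both premises, keeps one whose clause is not in $\cD_{i-1}$, and erases the rest. He wins on level 1 at the latest, and no record involves more than three blocks.
\end{proof}

We turn to Theorem~\ref{thm:upper}. From now on constants may depend on $d$. Let $v=30d$, let $\lambda$ be a large multiple of 4, and let $n=v\lambda$. Divide the variables into $v$ \emph{pigeons} of $\lambda$ variables each. The \emph{hole} of a pigeon is the number of its true variables modulo $v-1$. For any two pigeons and any assignment to their $2\lambda$ variables that puts them in the same hole, $F$ contains the clause in these $2\lambda$ variables that the assignment falsifies.

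This formula is unsatisfiable, and $2^\lambda\le r\le v^24^\lambda\le8^\lambda$. In particular, $r\ge n$ and $2\log r+2\le n/2$. Let $r\le t\le r^d$ and $n+1\le s\le3n/2$. Then $t\le2^{n/10}$, and $n$, $\log r$ and $\log t$ are all $\Theta(\lambda)$.

Let $\alpha$ be a partial assignment to $x_1,\dots,x_n$. A pigeon is \emph{settled} if fewer than $v-1$ of its variables are unassigned. Call $\alpha$ \emph{safe} if some total extension puts the settled pigeons in distinct holes. Subassignments of a safe assignment are safe, and so are all assignments to at most $\lambda/2$ variables. A safe assignment falsifies no clause of $F$.

\begin{lemma}\label{lem:safe}
Let $\alpha$ be safe.
\begin{enumerate}[(a)]
\item If $|\alpha|<n-v^2$, then any unassigned variable can be given a value that keeps $\alpha$ safe. If its pigeon is not settled, both values do.
\item Some total extension of $\alpha$ puts the pigeons $2,\dots,v$ in distinct holes.
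\end{enumerate}
\end{lemma}

\begin{proof}
A pigeon with at least $v-2$ unassigned variables can be sent to any hole. This gives (b). In (a), if the pigeon is settled, take the value from an extension that witnesses safety. Otherwise take either value; the pigeon can still be sent to any hole. At least $v^2$ variables remain unassigned, so at most $v-1$ pigeons are now settled, and there are enough holes for them.
\end{proof}

Suppose that $\alpha$ falsifies the clause of a block and assigns its pivot. Then it also falsifies the clause of the premise whose pivot literal is false. In a \emph{walk}, Prover descends in this way, reading each block he visits and erasing nothing. A constant number of walks multiplies the number of records by $t^{O(s)}=2^{O(\log^2t)}$, which is negligible.

In a \emph{safe walk}, unassigned pivots receive values by Lemma~\ref{lem:safe}(a). A safe walk \emph{follows} a total assignment $y$ if it starts with a subassignment of $y$ and takes the value from $y$ whenever the pigeon is not settled. Its assignment then disagrees with $y$ on at most $v^2$ variables. So $y$ \emph{nearly falsifies} every clause on the walk, meaning that it satisfies at most $v^2$ of its literals.

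\begin{lemma}\label{lem:walk}
The following hold for large $\lambda$.
\begin{enumerate}[(a)]
\item Suppose that Prover has read the clause $C$ of a block on level $i$, that a safe assignment falsifies $C$, and that $|C|+i\le n-v^2$. Then he wins with one walk.
\item Given at most $t$ non-tautological clauses with at least $n/5$ literals each, any assignment to at most $\lambda$ variables has a total extension that nearly falsifies none of them.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), start a safe walk with the smallest assignment that falsifies $C$. Lemma~\ref{lem:safe}(a) applies in all $i-1$ steps. Unless Prover has won, he ends with a safe assignment that falsifies a clause of $F$, which is impossible. For (b), a random extension nearly falsifies a given clause with probability at most $n^{O(1)}2^{\lambda-n/5}\le n^{O(1)}2^{-n/6}<1/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(i)]
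Prover first finds a value for pigeon 1 that is used below very few blocks of the lowest levels. He then steers a walk towards that value and away from those blocks. Put
\[
h=v^2+1,\qquad K=2^{h+1},\qquad A=\Big\lfloor\frac{\lambda}{14v^2(h+1)}\Big\rfloor,\qquad g=\Big\lceil\frac{ht}{A}\Big\rceil=O(t/\log r).
\]
By repeating each of $2A(h+1)$ bits $7v^2$ times and padding with zeros, we get a set $M_0\subseteq\{0,1\}^\lambda$ of $K^{2A}$ strings at pairwise Hamming distance more than $6v^2$. A clause of $F$ has \emph{class} $z\in M_0$ if it involves pigeon 1 and its falsifying assignment is, on that pigeon, within distance $3v^2$ of $z$. A clause has at most one class.

List the blocks of levels $1,\dots,h$ level by level, starting from level 1. Cut the list into consecutive groups $\Gamma_1,\dots,\Gamma_A$ of at most $g$ blocks each, and put $\Gamma_a=\emptyset$ for $A<a\le2A$. For $M\subseteq M_0$ and a set $Z$ of listed blocks, let $\pi(M,Z)$ be the record that assigns 0 to
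\begin{itemize}
\item every $I(j,m)$ such that $(1,j)\in Z$ and $C_m$ has a class in $M$, and
\item every pointer variable that leads from a block in $Z$ to a block outside $Z$.
\end{itemize}
This record certifies that no path from $Z$ ends at a clause of $F$ with a class in $M$.

Prover plays $2A$ rounds. In round $a$, a block of $\Gamma_{a'}$ with $a'\le a$ has \emph{weight} $2^{a-a'}$. After round $a$ he has a set $M_a\subseteq M_0$ of size $K^{2A-a}$ and a partition of $\Gamma_1\cup\dots\cup\Gamma_a$ into $X_a$ and $Z_a$. The set $X_a$ has weight at most $g$, and the record is $\pi(M_a,Z_a)$. He starts with $X_0=Z_0=\emptyset$.

In round $a$ he splits $M_{a-1}$, by a fixed rule, into equal parts $M^1,\dots,M^K$. He puts $Z^p=Z_{a-1}$ for all $p\in[K]$, and maintains the record $\bigcup_p\pi(M^p,Z^p)$. He goes through the blocks of $X_{a-1}\cup\Gamma_a$ in the order of the list. For a block on level 1 he reads the tag $m$, and adds the block to each $Z^p$ such that $C_m$ has no class in $M^p$. For a higher block he reads the pointers, and adds the block to each $Z^p$ that contains both premises. The updated $\bigcup_p\pi(M^p,Z^p)$ is part of the current record, and he erases the rest.

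Premises come earlier in the list. By induction, a processed block on level $i$ is therefore missing from at most $2^{i-1}\le K/4$ of the sets $Z^p$. The processed blocks have total weight at most $2g+g$. So for some $p$, those missing from $Z^p$ have weight at most $g$. Prover takes $M_a=M^p$ and $Z_a=Z^p$, and erases everything except $\pi(M_a,Z_a)$.

We count the records. The set $X_a$ has at most $g/2^j$ elements in $\Gamma_{a-j}$, so the number of possibilities for it is at most $\prod_{j\ge0}(e2^j)^{g/2^j}=2^{O(g)}$. Given $X_{a-1}$, there are at most $2^{2gK}$ possibilities for $Z^1,\dots,Z^K$. The round, the set $M_{a-1}$ and the block being read contribute a factor $t^{O(1)}$. In total there are $2^{O(g)}$ records.

After the last round, $M_{2A}=\{z\}$ for some $z$, and $|X_{2A}|\le g2^{-A}=O(g/n)$. Prover reads the clauses of all blocks of $X_{2A}$ on level $h$, which costs another factor $2^{O(g)}$. By Lemma~\ref{lem:walk}(b), he can choose a total assignment $y$, equal to $z$ on pigeon 1, that nearly falsifies none of those with at least $n/5$ literals.

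Starting with the empty assignment, he makes a safe walk following $y$ from the root to level $h$. This takes $n-v^2$ steps, and it ends at a clause $C$ falsified by a safe assignment $\alpha$. If $|C|<n-2v^2$, he wins by Lemma~\ref{lem:walk}(a). Otherwise the block reached is in $Z_{2A}$, by the choice of $y$, and $\alpha$ leaves at most $2v^2$ variables unassigned. Let $\beta$ be the extension of $\alpha$ given by Lemma~\ref{lem:safe}(b). It is within distance $3v^2$ of $y$, and every clause of $F$ that it falsifies involves pigeon 1. All these clauses therefore have class $z$.

Prover continues the walk with $\beta$. Unless an axiom is falsified, the walk stays in $Z_{2A}$ and ends at a block whose tag is a clause of class $z$. The record $\pi(\{z\},Z_{2A})$ rules this out, so he wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(ii)]
Prover works on level $i=3n/4$, with a \emph{buffer} of at most $g=\lceil32vt/\lambda\rceil$ blocks whose clauses he has read. He also builds an assignment $\alpha$ to variables of $F$, initially empty. If he ever reads a clause with at most $\lambda/2$ literals on this level, he wins by Lemma~\ref{lem:walk}(a).

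In each round he fills the buffer with the next unread blocks of the level, in order. If they run out before it is full, the rounds end. Otherwise, as long as $|\alpha|\le\lambda/4$, each of the $g$ clauses has at least $\lambda/4$ literals on unassigned variables. One such literal occurs in at least $g\lambda/(8n)\ge4t/\lambda$ of them. Prover extends $\alpha$ to make this literal true, and discards from the buffer all blocks containing it. For each discarded block he keeps in the record only the $D$-variable saying that the literal is present. Since every round discards at least $4t/\lambda$ blocks, there are at most $\lambda/4$ rounds, and $|\alpha|\le\lambda/4$ holds throughout.

A record is determined by the chosen literals, the discarded subsets of the buffer, and the values read in the current buffer. Hence the number of records is at most
\[
(\lambda/4+1)\,(2n\,2^g)^{\lambda/4}\,3^{2ng}=2^{O(t)}.
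\]

When the rounds end, every block on level $i$ is discarded or in the buffer. By Lemma~\ref{lem:walk}(b), Prover can choose a total $y\supseteq\alpha$ that nearly falsifies no clause in the buffer with at least $n/5$ literals. Starting with $\alpha$, he makes a safe walk following $y$ from the root to level $i$. This is possible because $\lambda/4+s-i<n-v^2$. The clause $C$ reached is falsified by a safe extension of $\alpha$, so its block was not discarded. Hence the block is in the buffer, and $|C|<n/5$. Since $n/5+i\le n-v^2$, Prover wins by Lemma~\ref{lem:walk}(a).
\end{proof}

\appendix

\section{The Formula of Atserias and M\"uller}\label{sec:AM}

The formula $\REF(F,\tilde s)$ of \cite{AM}, whose clauses are also listed in \cite[Appendix~A]{Garlik2019}, describes a refutation with $\tilde s$ lines that are not arranged in levels. Each line has a clause and unary values $V,I,L,R$, where the additional value 0 means `not used'. A line is either a weakening of a clause of $F$ or is derived from two earlier lines. Garl\'{\i}k's lower bound for this formula is $2^{\lfloor\tilde s/(n+1)\rfloor^\delta}$.

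\begin{theorem}\label{thm:AM}
If $F$ is an unsatisfiable CNF with $r\ge2$ distinct clauses in $n\ge2$ variables and $\tilde s\ge30nr^2$, then every resolution refutation of $\REF(F,\tilde s)$ has length $2^{\Omega(\tilde s/n)}$.
\end{theorem}

\begin{proof}
Let $s=6n$ and $t=\lfloor\tilde s/s\rfloor\ge5r^2$. Since $r\le4^n$, we have $s\ge n+2\log r+2$. We use the restriction of \cite[Appendix~A]{Garlik2019}, with $s$ levels in place of $n+1$.

Make each of the first $\tilde s-st$ lines a fixed non-tautological clause of $F$, and divide the remaining lines, in order, into $s$ levels of $t$ lines. On level 1, set $V$, $L$ and $R$ to the value 0 and forbid $I=0$. On the higher levels, set $I$ to the value 0, forbid $V=0$, and forbid all values of $L$ and $R$ that are not on the level immediately below. Up to renaming variables, every clause that survives this restriction is an axiom of $\REF^F_{s,t}$. Restrictions do not lengthen refutations, so Theorem~\ref{thm:extra} applies.
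\end{proof}

\end{document}
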